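\documentclass[a4paper,11pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\RR}{\mathrm{RR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssucc}{\sigma_{\mathrm{succ}}}
\newcommand{\sfail}{\sigma_{\mathrm{fail}}}
\newcommand{\Succ}{\mathrm{Succ}}
\newcommand{\Fail}{\mathrm{Fail}}
\newcommand{\hc}{\hat{c}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tH}{\mathsf{H}}
\newcommand{\tL}{\mathsf{L}}
\newcommand{\tR}{\mathsf{R}}
\newcommand{\tZ}{\mathsf{Z}}

\title{Stochastic Score Classification:\\ An Approximation Scheme, the Tight Adaptivity Gap, and Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In Stochastic Score Classification (SSC), there are $n$ independent tests with known costs $c_j$ and success probabilities $p_j$, and the range $\{0,\dots,n\}$ is split into intervals. One has to find out, at minimum expected cost, which interval contains the number of successes. The best known approximation ratio is $3+2\sqrt2\approx5.828$, due to Plank and Schewior. The adaptivity gap was known to lie between $2$ and $3+2\sqrt2$, and it was open whether the problem is NP-hard.

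We give a polynomial-time approximation scheme for SSC with arbitrary costs, measured against the optimal adaptive strategy. We also show that a randomized round robin between the orders by $c_j/p_j$ and by $c_j/(1-p_j)$ is a non-adaptive $2$-approximation. It can be derandomized, and it proves that the adaptivity gap is exactly $2$. Finally, we show that computing the optimal expected cost, or merely an optimal first test, is \#P-hard, already for three intervals.
\end{abstract}

\section{Introduction}

An instance of \emph{Stochastic Score Classification} (SSC), a problem due to Gkenosis et al.~\cite{GGHK18}, has a set $N=\{1,\dots,n\}$ of tests. Test $j$ has a cost $c_j$ and an outcome $x_j\in\{0,1\}$. It \emph{succeeds} ($x_j=1$) with probability $p_j\in(0,1)$, independently of the other tests, and \emph{fails} otherwise. The instance also specifies integers $0=t_1<t_2<\dots<t_{B+1}=n+1$, and the \emph{score} $f(x)$ is the index $i$ with $t_i\le\lVert x\rVert_1<t_{i+1}$. A strategy conducts tests one after another, paying for each and learning its outcome, until the score is determined. We look for a strategy of minimum expected cost. This is the same task as evaluating a symmetric Boolean function on independent priced variables.

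A strategy may choose each test based on the outcomes seen so far. It is \emph{non-adaptive} if it follows a fixed order and uses the outcomes only to decide when to stop. The \emph{adaptivity gap} is the supremum, over all instances, of the ratio between the expected costs of the best non-adaptive strategy and the best strategy overall. All our approximation ratios refer to the latter.

For $B=2$, the case of $k$-of-$n$ functions, an optimal strategy can be found in polynomial time~\cite{BenDov81,SB84}. For general $B$, Ghuge et al.~\cite{GGN22} obtained the first constant approximation ratio. Plank and Schewior~\cite{PS24} achieved $3+2\sqrt2\approx5.828$ with a non-adaptive algorithm, and recent work still lists this as the best known ratio~\cite{BDHL26,NRS25,Unluyurt25}. For unit costs, the best known ratio is $2$~\cite{GHKL22}. Nielsen et al.~\cite{NRS25} showed that the adaptivity gap is at least $2$.

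Plank and Schewior ask whether their ratio can be improved, whether SSC is NP-hard, and what the precise adaptivity gap is. We answer these three questions. SSC has a polynomial-time approximation scheme (PTAS), it is \#P-hard to solve exactly, and its adaptivity gap is $2$.

\paragraph*{Our Contribution.}

Write $q_j:=1-p_j$. The ratio $c_j/p_j$ is the price at which test $j$ supplies successes, and $c_j/q_j$ is the price at which it supplies failures. Our PTAS (Theorem~\ref{thm:ptas}) starts from an exact exchange property: if one test is at least as good as another in both ratios, an optimal strategy may conduct it first, no matter what the intervals are. This is only a partial order, and with unit costs it compares no two distinct probabilities. However, after raising each cost by a factor of at most $1+\eps$, the tests fall into chains of this order, with $O(1/\eps)$ chains for each factor of two in cost. At any moment, only $O(\log(n/\eps)/\eps)$ chains have costs in a relevant range, and it is enough to know roughly how far each of them has been conducted. This leaves polynomially many states, over which we optimize by dynamic programming.

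A PTAS has to be adaptive, since non-adaptive strategies cannot beat the ratio $2$. Our second result (Theorem~\ref{thm:gap}) is that a simple rule attains this ratio. Take the best remaining test for each of the two ratios, and pick one of the two at random, with probability inversely proportional to its cost. Earlier analyses of round-robin algorithms~\cite{GGHK18,Liu22,PS24} condition on the score and charge the sub-algorithms to the optimum. We instead view the rule as two machines working in continuous time. We prove that revealing the outcome of any test $u$ for free shortens the expected running time by at most $c_u$. By induction, the expected running time is at most the optimal cost, and the two machines account for the factor $2$.

For the hardness result (Theorem~\ref{thm:hard}), we build an instance in which the outcomes steer the optimal strategy through exponentially many different sets of tests. The strategy then meets a near-tie, which is broken by the total weight of the tests it has used. As a function of one test's cost, the optimal value therefore has a kink whose size counts the perfect matchings of a given graph.

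\paragraph*{Further Previous Work.}

Gkenosis et al.~\cite{GGHK18,GGHK22} gave $O(\log n)$- and $(B-1)$-approximation algorithms and were the first to interleave the two ratio orders for SSC. Plank and Schewior~\cite{PS24} and, independently, Liu~\cite{Liu22} proved a ratio of $6$ for a deterministic interleaving. Our non-adaptive algorithm is a randomized version of this idea.

Nielsen et al.~\cite{NRS25} give a PTAS for a different problem, namely finding the best \emph{non-adaptive} strategy under \emph{unit} costs. That problem can be solved exactly for the unanimous-vote function~\cite{DHMMY25}. Brody et al.~\cite{BDHL26} give a PTAS and an NP-hardness proof for a non-adaptive variant of unanimous vote in which tests have many possible outcomes. The weighted version of SSC inherits NP-hardness from the knapsack problem and has constant-factor approximation algorithms~\cite{DHK16,GGN22}. \"Unl\"uyurt~\cite{Unluyurt25} surveys the area.

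Three of our ingredients have precedents in other problems. Greiner et al.~\cite{GHJM06} combine an exchange property for sibling tests with dynamic programming to evaluate and-or trees. The way we count rounded budget vectors is familiar from the PTAS of Chekuri and Khanna~\cite{CK05} for multiple knapsack. Reading off a \#P-hard quantity from differences of an expected optimal value is a technique from stochastic programming~\cite{DS06,HKW16}.

\paragraph*{Overview of the Paper.}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:ptas} contains the PTAS, Section~\ref{sec:gap} the non-adaptive algorithm and the adaptivity gap, and Section~\ref{sec:hard} the hardness proof. These three sections can be read independently. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

Costs and probabilities are rational numbers given in binary. For $S\subseteq N$, we write $c(S):=\sum_{j\in S}c_j$. If the tests in $S$ have been conducted and $s$ of them succeeded, the score is determined exactly if $\{s,\dots,s+n-|S|\}$ lies within one interval. The distribution of the number of successes in a given set $S$ can be computed in polynomial time by adding one test at a time.

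We denote the minimum expected cost for instance $I$ by $\OPT(I)$. Allowing randomization or superfluous tests does not change this value. Fixing the outcomes of some tests leaves a \emph{sub-instance} on the remaining tests, with shifted intervals. We write $I|x_u$ for the random sub-instance left by test $u$. Unless $f$ is constant,
\begin{equation}\label{eq:bellman}
\OPT(I)=\min_{u\in N}\big(c_u+\E[\OPT(I|x_u)]\big),
\end{equation}
and we call each minimizer an \emph{optimal first test}.

Let $\ssucc$ and $\sfail$ order the tests by non-decreasing $c_j/p_j$ and $c_j/q_j$, respectively. Ties are broken arbitrarily, and sub-instances inherit these orders. The following classical result is needed only in Section~\ref{sec:hard}.

\begin{lemma}[Ben-Dov~\cite{BenDov81}, Salloum and Breuer~\cite{SB84}; see also~\cite{BU99}]\label{lem:kofn}
Let $B=2$ and $t_2=k$. Every test that is among the first $k$ tests of $\sfail$'s counterpart $\ssucc$ and among the first $n-k+1$ tests of $\sfail$ is an optimal first test.
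\end{lemma}

Such a test always exists. Hence, for $B=2$, there is an optimal strategy that depends on the costs only through the two orders. It follows $\ssucc$ if $k=1$, and it follows $\sfail$ if $k=n$.

We assume that all costs are positive. Tests of cost $0$ can be conducted at the start. The algorithm of Section~\ref{sec:ptas} is then applied to each of the at most $n+1$ resulting sub-instances. The random order of Section~\ref{sec:gap} does not depend on the intervals and thus serves all these sub-instances at once.

\section{An Approximation Scheme for SSC}
\label{sec:ptas}

Let $\kappa:=\max_jc_j/\min_jc_j$. This section proves our main algorithmic result.

\begin{theorem}\label{thm:ptas}
There is a PTAS for Stochastic Score Classification. Given $I$ and $\eps\in(0,1/2]$, it computes a deterministic strategy of expected cost at most $(1+\eps)\cdot\OPT(I)$. Its running time is
\[
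(1/\eps)^{O\left(\eps^{-1}\log(2\min\{\kappa,\,n/\eps\})\right)}
\]
times a polynomial in $1/\eps$ and the input size.
\end{theorem}

The displayed factor is at most $(n/\eps)^{O(\eps^{-1}\log(1/\eps))}$. For unit costs, it does not depend on $n$.

\subsection{Dominating Tests}

We say that test $v$ \emph{dominates} test $u$ if $c_v/p_v\le c_u/p_u$ and $c_v/q_v\le c_u/q_u$. The idea of the next lemma is that, with some probability, the outcome of $v$ can stand in for that of $u$. Otherwise we pay for both tests, which the lower cost of $v$ makes up for.

\begin{lemma}\label{lem:dom}
If $u$ is an optimal first test and $v$ dominates $u$, then $v$ is an optimal first test.
\end{lemma}

\begin{proof}
Assume $v\ne u$, and let $\theta:=\min\{p_v/p_u,\,q_v/q_u\}$. Then $0<\theta\le1$ and $c_v\le\theta c_u$. Let $A$ be an optimal strategy that starts with $u$. We construct a randomized strategy $A'$ that starts with $v$.

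After conducting $v$, strategy $A'$ decides to \emph{swap} with probability $\theta p_u/p_v$ if $x_v=1$, and with probability $\theta q_u/q_v$ if $x_v=0$. Thus it swaps with overall probability $\theta$, and conditioned on a swap, $x_v=1$ holds with probability $p_u$. If there is a swap, let $y$ be $x$ with the coordinates $u$ and $v$ exchanged; otherwise let $y:=x$. Conditioned on a swap, $x_u$ and $x_v$ are identically distributed and all coordinates are independent. Therefore $y$ has the same distribution as $x$, and $(y_j)_{j\ne v}$ is independent of whether there is a swap.

Now $A'$ simulates $A$ on $y$. If there is a swap, then $y_u$ is already known, and $A'$ conducts $u$ only if $A$ asks for $y_v$. If there is no swap, $A'$ conducts $u$ immediately, after which it knows $y_u$ and $y_v$. At the end, $A'$ has seen at least as many successes and at least as many failures as the simulated $A$, so it has determined the score.

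Each test other than $u$ and $v$ is conducted by $A$ and $A'$ with the same probability. Let $r$ be the probability that $A$ conducts $v$. Whether the simulated $A$ asks for $y_v$ depends only on $(y_j)_{j\neq v}$, so $A'$ conducts $u$ with probability $1-\theta+\theta r$. The expected cost of $A'$ minus that of $A$ is therefore
\[
c_v+(1-\theta+\theta r)\,c_u-(c_u+rc_v)=(1-r)(c_v-\theta c_u)\le0 .
\]
Fixing the internal randomness of $A'$ suitably gives a deterministic optimal strategy that starts with $v$.
\end{proof}

\subsection{Chains and Batches}

We may assume that $1/\eps$ is a power of two, and it suffices to achieve the ratio $1+7\eps$. For each test $j$, let $\ell_j$ be the smallest integer such that
\[
\hc_j:=\max\{p_j,q_j\}\cdot(1+\eps)^{\ell_j}\ge c_j .
\]
Then $\hc_j\le(1+\eps)c_j$. Let $\hat I$ be the instance with costs $\hc$.

We put two tests $j,j'$ into the same \emph{chain} if $\ell_j=\ell_{j'}$ and the probabilities $p_j,p_{j'}$ are either both at least $1/2$ or both below $1/2$. The \emph{scale} of a chain $C$ is $\lambda_C:=(1+\eps)^{\ell_j}$ for $j\in C$. All $j\in C$ satisfy $\lambda_C/2\le\hc_j\le\lambda_C$. One of the ratios $\hc_j/p_j$ and $\hc_j/q_j$ is constant on $C$, and we sort $C$ by non-decreasing value of the other one. In $\hat I$, every test then dominates all later tests of its chain. A set of tests is \emph{closed} if it meets every chain in a prefix.

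\begin{lemma}\label{lem:closed}
There is an optimal strategy for $\hat I$ whose set of conducted tests is closed at all times.
\end{lemma}

\begin{proof}
In each step, take an optimal first test of the current sub-instance and conduct instead the first unconducted test of its chain. By Lemma~\ref{lem:dom}, this test is optimal as well.
\end{proof}

There are still too many closed sets for a dynamic program. We therefore enlarge each of them slightly to a member of a small family. The enlargement has to be monotone, so that a strategy can follow it step by step.

Let $K$ be the smallest power of two that is at least the minimum of $2+2\log_{1+\eps}(2n/\eps)$ and the number of chains. There are at most $4+2\log_{1+\eps}(2\kappa)$ chains, so $K=O(\eps^{-1}\log(2\min\{\kappa,n/\eps\}))$.

\begin{lemma}\label{lem:family}
In time $(1/\eps)^{O(K)}$ times a polynomial, one can compute a family $\cF$ of subsets of $N$ that contains $\emptyset$ and $N$ and has the following property. Every closed set $S$ can be assigned a set $\overline S\in\cF$ such that
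\begin{enumerate}
\item[(i)] $S\subseteq\overline S$ and $\hc(\overline S)\le(1+4\eps)\cdot\hc(S)$, and
\item[(ii)] $S\subseteq S'$ implies $\overline S\subseteq\overline{S'}$ for all closed sets $S,S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\overline\emptyset:=\emptyset$. For a nonempty closed set $S$, let $\Lambda$ be the smallest (possibly negative) power of two with $\Lambda\ge\hc(S)$, and let $\Delta:=\eps\Lambda/K$. Call a chain $C$ \emph{small} if $\lambda_C\le\eps\Lambda/n$, \emph{large} if $\lambda_C>2\Lambda$, and \emph{medium} otherwise. There are at most $K$ medium chains. We let $\overline S$ consist of all small chains and, for every medium chain $C$, the longest prefix of $C$ of cost at most $m_C\Delta$, where $m_C:=\lceil\hc(S\cap C)/\Delta\rceil$.

Tests in large chains cost more than $\Lambda$ and hence are not in $S$. Since $S$ is closed, $S\subseteq\overline S$. The small chains cost at most $\eps\Lambda$ in total, and each medium chain adds at most $\Delta$. Thus $\hc(\overline S)\le\hc(S)+2\eps\Lambda\le(1+4\eps)\hc(S)$, proving~(i).

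When we pass from $S$ to $S'\supseteq S$, the value $\Lambda$ does not decrease. Small chains stay small, and medium chains stay medium or become small. The new value of $\Delta$ is an integer multiple of the old one, so $m_C\Delta$ does not decrease for a chain that stays medium. This proves~(ii).

Finally, $\overline S$ is determined by $\Lambda$ and the vector $(m_C)$. If $j$ is the most expensive test in $S$, then $\hc_j\le\Lambda<2n\hc_j$, which leaves $O(n\log(2n))$ candidates for $\Lambda$. The vector has at most $K$ entries, which are non-negative integers with sum at most $\Lambda/\Delta+K=K/\eps+K$. The number of such vectors is at most
\[
\binom{K/\eps+2K}{K}\le\big(e\,(1/\eps+2)\big)^K=(1/\eps)^{O(K)} .
\]
We let $\cF$ consist of $\emptyset$, $N$, and the sets given by all these candidates.
\end{proof}

It remains to optimize over the strategies that move within $\cF$.

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
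A \emph{batch strategy} starts with $F=\emptyset$. As long as the score is undetermined, it chooses a set $F'\in\cF$ with $F'\supsetneq F$, based on all outcomes seen so far, conducts the tests in $F'\setminus F$, and continues with $F'$. For $F\in\cF$ and $s\in\{0,\dots,|F|\}$, let $V(F,s):=0$ if $s$ successes in $F$ determine the score, and otherwise
\[
V(F,s):=\min_{F'\in\cF,\;F'\supsetneq F}\bigg(\hc(F'\setminus F)+\sum_{s'}\Pr\Big[\sum_{j\in F'\setminus F}x_j=s'\Big]\cdot V(F',s+s')\bigg).
\]
The outcomes outside $F$ are independent of the history. By backward induction on $|F|$, the value $V(\emptyset,0)$ is thus the minimum expected cost of a batch strategy for $\hat I$, and following the minimizers attains it. Our algorithm returns this strategy in the form of a table. All numbers have length polynomial in $1/\eps$ and the input size, so the running time is as claimed.

To bound $V(\emptyset,0)$, we describe a batch strategy that simulates the strategy from Lemma~\ref{lem:closed}. Requests for tests in the current set $F$ are answered with the known outcomes. When a test outside $F$ is requested, let $S$ be the set of all tests requested so far, including this one, and move to $\overline S$. By Lemma~\ref{lem:family}, $\overline S$ contains $F$ and the requested test, so the move is allowed. If $S^\star$ is the final set of the simulated strategy, then all conducted tests lie in $\overline{S^\star}$, and they cost at most $(1+4\eps)\hc(S^\star)$. Hence
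\[
V(\emptyset,0)\le(1+4\eps)\OPT(\hat I)\le(1+4\eps)(1+\eps)\OPT(I)\le(1+7\eps)\OPT(I).
\]
Since $c_j\le\hc_j$ for all $j$, the returned strategy has expected cost at most $V(\emptyset,0)$ on $I$.
\end{proof}

\section{Adaptivity Gap}
\label{sec:gap}

The randomized round robin $\RR$ repeats the following step until the score is determined. Let $j$ and $j'$ be the first unconducted tests in $\ssucc$ and $\sfail$, respectively. If $j=j'$, conduct this test. Otherwise, conduct $j$ with probability $c_{j'}/(c_j+c_{j'})$ and $j'$ with the remaining probability. The resulting order depends neither on the outcomes nor on the intervals.

\begin{theorem}\label{thm:gap}
The expected cost of $\RR$ on any instance $I$ is at most $2\cdot\OPT(I)$, and a deterministic non-adaptive strategy with the same guarantee can be computed in polynomial time. The adaptivity gap of Stochastic Score Classification is exactly $2$.
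\end{theorem}

We analyze $\RR$ through a process in continuous time. Every test $j$ gets an independent, exponentially distributed \emph{workload} $\xi_j$ with mean $c_j$. There are two machines, one for $\ssucc$ and one for $\sfail$. Each works at unit speed on the first unfinished test in its order, and both may work on the same test. Test $j$ is \emph{finished}, and its outcome is revealed, once it has received work $\xi_j$. The finishing times divide time into \emph{steps}. Let $D(I)$ be the first time at which the finished tests determine the score.

Suppose that a step begins with the machines on tests $j$ and $j'$, and let $\mu:=1/c_j+1/c_{j'}$. As the workloads are memoryless, the step has expected length $1/\mu$ given the history. If $j\ne j'$, it ends with $j$ with probability $1/(c_j\mu)$ and with $j'$ otherwise. This is the rule of $\RR$. Whether or not $j=j'$, the test finished in the step has expected cost $2/\mu$. Summing over the steps before $D(I)$ shows that
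\begin{equation}\label{eq:twice}
\text{the expected cost of $\RR$ on $I$ equals }2\cdot\E[D(I)].
\end{equation}

Fix a test $u$. Let $\cP$ be the process on $N$, and let $\cP'$ be the process on $N\setminus\{u\}$ with the same workloads and outcomes. Let $\alpha$ be the first time at which, in at least one of the two orders, all predecessors of $u$ are finished in $\cP'$. The two processes coincide up to time $\alpha$, when $\cP$ starts working on $u$. We first show that this delays $\cP$ by at most $\xi_u$.

\begin{lemma}\label{lem:delay}
For every $t\ge\alpha$, by time $t+\xi_u$ the process $\cP$ has finished $u$ and all tests that $\cP'$ has finished by time $t$.
\end{lemma}

\begin{proof}
From time $\alpha$ on, a machine of $\cP$ works on $u$ until it is finished. So at time $\alpha+\xi_u$, test $u$ is finished, and every other test has received at least as much work as in $\cP'$ at time $\alpha$.

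Suppose that the statement fails. Choose the smallest $t>\alpha$ such that some test $j$ finishes in $\cP'$ at time $t$ but is unfinished in $\cP$ at time $t+\xi_u$. If a machine of $\cP'$ works on $j$ at a time $t'\in[\alpha,t)$, then, by the choice of $t$, all predecessors of $j$ in that machine's order are finished in $\cP$ at time $t'+\xi_u$. Hence the same machine of $\cP$ works on $j$ at that time. It follows that $j$ has received work $\xi_j$ in $\cP$ by time $t+\xi_u$, a contradiction.
\end{proof}

The next lemma is the core of the analysis. Knowing $x_u$ in advance can save time in two ways. The process need not work on $u$, and it may be able to stop one success or one failure earlier. We charge these savings to three disjoint events.

\begin{lemma}\label{lem:value}
For every test $u$, it holds that $\E[D(I)]\le c_u+\E[D(I|x_u)]$.
\end{lemma}

\begin{proof}
Write $D:=D(I)$ and $\beta:=\min\{D,\alpha\}$. For $i\in\{0,1\}$, let $D_i$ be the first time at which the tests finished in $\cP'$, together with the assumption $x_u=i$, determine the score. Then $D(I|x_u)=D_{x_u}$. We claim that
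\[
D\le D_{x_u}+(\beta-D_{x_u})^++\xi_u\cdot\mathbf 1[D>\alpha].
\]
This is immediate if $D\le\alpha$, since then $D=\beta$. If $D>\alpha$, it follows from Lemma~\ref{lem:delay} with $t=\max\{D_{x_u},\alpha\}$. The variables $\beta,D_0,D_1$ and the event $D>\alpha$ are determined by $\cP'$, so they are independent of $x_u$ and $\xi_u$. Taking expectations gives
\begin{equation}\label{eq:three}
\E[D]\le\E[D_{x_u}]+p_u\,\E[(\beta-D_1)^+]+q_u\,\E[(\beta-D_0)^+]+c_u\Pr[D>\alpha].
\end{equation}

For $i\in\{0,1\}$, let $E_i$ be the event that $0<D\le\alpha$ and the test finished at time $D$ has outcome $i$. We show that
\begin{equation}\label{eq:charge}
p_u\,\E[(\beta-D_1)^+]\le c_u\Pr[E_1].
\end{equation}
Call a step of $\cP'$ \emph{critical} if its starting time $t$ satisfies $D_1\le t<\beta$. Whether a step is critical is known at its start, and the critical steps have total length $(\beta-D_1)^+$.

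Suppose that a critical step starts with $s$ successes seen and $r$ tests of $N\setminus\{u\}$ unfinished. Since $D_1\le t$, the set $\{s+1,\dots,s+1+r\}$ lies within one interval. If the step ends with a success, then $\cP$ has seen $s+1$ successes and has $r$ unfinished tests, including $u$. So $\cP$ determines the score at the end of this step, which is no later than $\alpha$. Consequently, at most one critical step ends with a success, and if one does, then $E_1$ occurs.

During a critical step we have not yet reached time $\alpha$, so the machine for $\ssucc$ works on a test $j$ that precedes $u$ in $\ssucc$. In particular, $p_j/c_j\ge p_u/c_u$. Let $j'$ be the test of the other machine, and let $\mu=1/c_j+1/c_{j'}$. Given the history, the step has expected length $1/\mu$ and ends with a success with probability
\[
\frac{p_j/c_j+p_{j'}/c_{j'}}{\mu}\ge\frac{p_u}{c_u}\cdot\frac1\mu .
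\]
Summing over the critical steps and taking expectations proves~\eqref{eq:charge}.

Exchanging successes and failures gives $q_u\,\E[(\beta-D_0)^+]\le c_u\Pr[E_0]$. The events $E_0$, $E_1$, and $D>\alpha$ are pairwise disjoint, so the last three terms of~\eqref{eq:three} add up to at most $c_u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We show $\E[D(I)]\le\OPT(I)$ by induction on $n$. If $f$ is constant, both sides are $0$. Otherwise, let $u$ be an optimal first test. Lemma~\ref{lem:value}, the induction hypothesis, and~\eqref{eq:bellman} give
\[
\E[D(I)]\le c_u+\E[D(I|x_u)]\le c_u+\E[\OPT(I|x_u)]=\OPT(I).
\]
By~\eqref{eq:twice}, $\RR$ is a $2$-approximation algorithm.

To derandomize it, consider the directed grid on $\{0,\dots,n\}^2$. Let $S_{i,i'}$ consist of the first $i$ tests of $\ssucc$ and the first $i'$ tests of $\sfail$. The arc from $(i,i')$ to $(i+1,i')$ gets length
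\[
c(S_{i+1,i'}\setminus S_{i,i'})\cdot\Pr[\text{the tests in $S_{i,i'}$ do not determine the score}],
\]
and the arc to $(i,i'+1)$ is treated analogously. Every path from $(0,0)$ to $(n,n)$ defines an order of the tests whose expected cost is the length of the path. Every order that $\RR$ can produce arises from such a path. A shortest path therefore gives a non-adaptive strategy of expected cost at most $2\cdot\OPT(I)$.

Thus the adaptivity gap is at most $2$. Nielsen et al.~\cite[Theorem~1]{NRS25} show that it equals $2$ on $k$-of-$n$ functions, which provides the matching lower bound.
\end{proof}

\section{Hardness}
\label{sec:hard}

Since an optimal decision tree may have exponential size, one can only ask for its expected cost or for an algorithm that names the next test. We show that both tasks are hard.

\begin{theorem}\label{thm:hard}
Computing $\OPT(I)$ and computing an optimal first test are both \#P-hard under polynomial-time Turing reductions, even for $B=3$.
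\end{theorem}

We reduce from counting the perfect matchings of a simple graph $G$, which is \#P-hard~\cite{Valiant79}. Let $G$ have vertex set $\{1,\dots,\nu\}$ and $m\ge1$ edges, and set $d:=m+2$.

In our instance, the middle score is almost certain, and certifying it takes $d$ successes and $d$ failures. While both are still needed and $a$ successes are missing, the optimal strategy conducts tests of a type~$a$, which rarely succeed. The types $2,\dots,d-1$ stand for the edges, so the failures select a multiset of edges. There are two exceptions to this rule. A test $\tZ$ competes with type~$1$ when only one success and one failure are missing, and this decision detects perfect matchings. A test $\tR$ competes with type~$d$ at the very start, which makes the first decision hard.

\subsection{The Instance}

We use a small parameter $\rho$. In this section, $O(\cdot)$ hides only factors that are independent of $\rho$ and bounded by $2^{\mathrm{poly}(m,\nu)}$. We set $\rho:=2^{-P}$ for a sufficiently large polynomial $P$ in $m$ and $\nu$, so that every term $O(\rho)$ below is smaller than any constant that we need. All numbers then have polynomial length. Further, let
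\[
k:=2d,\qquad\tau:=\rho^{d+1},\qquad\eta:=\rho^{d+3}.
\]

There are $k$ identical tests of each of the types $1,\dots,d,\tH,\tL$, and there are two single tests $\tZ$ and $\tR$. We set $t_2:=d$ and $t_3:=n-d+1$, so $f(x)=2$ exactly if there are at least $d$ successes and at least $d$ failures. All tests other than those of types $\tH$ and $\tL$ have integer \emph{weights}
\[
w_1=1\;<\;w_{\tZ}=2\;<\;w_2<\dots<w_{d-1}\;<\;w_{\tR}=d^{\nu+1}\;<\;w_d=d^{\nu+2},
\]
where $w_2,\dots,w_{d-1}$ are the numbers $d^i+d^{i'}$ for the edges $\{i,i'\}$ of $G$. Note that $w_2\ge12$. A test $j$ with a weight has success probability $p_j:=\rho w_j$. The other tests have $p_{\tH}:=1-\eta$ and $p_{\tL}:=\eta^{k+1}$.

We write every cost in the form $c_j=p_j/\rho+e_j$. We set $c_{\tL}:=1$ and
\[
e_{\tH}:=0,\qquad e_1:=2\rho,\qquad e_a:=\rho^a/8\quad(2\le a\le d).
\]
To define the two remaining costs, let $X(0,b):=b$ and $X(a,0):=0$, and for $1\le a,b\le d$ let
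\[
\gamma(a,b):=X(a-1,b)-X(a,b-1),\qquad X(a,b):=X(a,b-1)+e_a+p_a\gamma(a,b).
\]
Let $w_{\mathrm{all}}:=w_{\tR}+k\sum_{a=2}^dw_a$, and define the \emph{target}
\[
T:=w_{\tR}+\sum_{a=2}^{d-1}w_a+\sum_{i=1}^{\nu}d^i .
\]
The two sums add up to at most $(d-1)\sum_{i=1}^\nu d^i<d^{\nu+1}$, so $T<w_d$. The instance $I(y,z)$ has two parameters $y\in[T-\frac12,T+\frac12]$ and $z\in[-\tau,\tau]$, which enter through
\begin{align*}
e_{\tZ}&:=\rho+\delta,\qquad\text{where }\delta:=\eta^k\big(\rho^2(w_{\mathrm{all}}+3-y)-\rho\big),\\
e_{\tR}&:=e_d+(p_d-p_{\tR})\,\gamma(d,d)+z .
\end{align*}
So the costs are affine in $(y,z)$, and the probabilities do not depend on $(y,z)$. Whenever we call a function affine, we mean that it is affine on this rectangle of parameters.

\begin{lemma}\label{lem:gamma}
Let $\gamma(a,0):=0$. For $1\le a,b\le d$, it holds that $\gamma(a,b)-\gamma(a,b-1)\ge\frac34\rho^{a-1}$ and $\gamma(a,b)=O(\rho^{a-1})$. Moreover, $\gamma(1,1)=1$.
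\end{lemma}

\begin{proof}
The last statement holds by definition. Let $M:=dw_d+2$, and note that $\rho M^d\le1/4$. For $b\ge1$, let $h(a,b):=X(a,b)-X(a,b-1)$, and let $h(a,0):=0$. Along with the lemma, we show $\rho^a\le h(a,b)\le(M\rho)^a$ for $b\ge1$ by lexicographic induction on $(a,b)$. For $a=0$, we have $h(0,b)=1$. For $a\ge1$, the induction hypothesis gives
\[
\gamma(a,b)-\gamma(a,b-1)=h(a-1,b)-h(a,b-1)\ge\rho^{a-1}-(M\rho)^a\ge\tfrac34\rho^{a-1}
\]
and $\gamma(a,b)\le X(a-1,b)\le d(M\rho)^{a-1}$. Hence $h(a,b)=e_a+\rho w_a\gamma(a,b)$ is at most $2\rho^a+\rho w_d\,d(M\rho)^{a-1}\le(M\rho)^a$. It is at least $\rho^a$ because $e_1=2\rho$ and $w_a\ge12$ for $a\ge2$.
\end{proof}

In particular, $e_d<e_{\tR}=O(\rho^d)$. Sorting by $e_j/p_j$ now shows that, for all $(y,z)$, the order $\ssucc$ is
\begin{equation}\label{eq:order}
\tH,\ d,\ \tR,\ d-1,\ \dots,\ 2,\ \tZ,\ 1,\ \tL .
\end{equation}
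The order $\sfail$ is the reverse: tests with a weight have $c_j/q_j=w_j+O(\rho)$, type~$\tL$ has a smaller ratio than type~$1$, and the ratio of type~$\tH$ exceeds $1/\rho$.

\subsection{The Optimal Strategy}

The \emph{state} after some tests is the pair $(a,b)$ of the numbers of successes and failures still missing to reach $d$ of each, where a missing number is never negative. A \emph{position} is a history in which every test was conducted in a state with $a,b\ge1$. In a position with state $(a,b)$, exactly $2d-a-b$ tests have been conducted. So at least $a+b$ tests of each of the types $1,\dots,d,\tH,\tL$ remain.

Let $Q_{\tR}(y,z)$ and $Q_d(y,z)$ be the minimum expected costs of strategies for $I(y,z)$ that start with $\tR$ and with a test of type~$d$, respectively. Let $W(a,b):=a/\rho+X(a,b)$.

\begin{lemma}\label{lem:structure}
The following statements hold for $I(y,z)$.
\begin{enumerate}
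\item[(i)] In a position with state $(a,b)$ and $a,b\ge1$, every optimal next test has type~$a$, except that it may be $\tR$ in state $(d,d)$ and $\tZ$ in state $(1,1)$.
\item[(ii)] $Q_d(y,z)=W(d,d)+O(\rho\tau)$ and $Q_{\tR}(y,z)=W(d,d)+z+O(\rho\tau)$.
\item[(iii)] In a position with $a=0$ or $b=0$, the optimal remaining cost is affine in $(y,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the situation of~(iii), one of the three scores has been excluded. By Lemma~\ref{lem:kofn} and~\eqref{eq:order}, a single strategy is then optimal for all $(y,z)$, and its expected cost is affine.

For~(i) and~(ii), we compare with an \emph{ideal} instance, a device also used in~\cite{PS24}. It has $p_{\tH}=1$, $c_{\tH}=1/\rho$, $p_{\tL}=0$, $c_{\tL}=1$, and $\delta=0$, and it is otherwise unchanged. Strategies must still be correct for all $x\in\{0,1\}^N$. The total cost of all tests is $O(1/\rho)$, the probabilities change by at most $\eta$, and the costs change by $O(\eta/\rho)$. So in every sub-instance, the expected cost of every strategy changes by $O(\eta/\rho)=O(\rho\tau)$.

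Consider the ideal instance. For $a,b\ge1$ and any test $j$, the definitions give
\begin{equation}\label{eq:regret}
c_j+p_jW(a-1,b)+q_jW(a,b-1)=W(a,b)+r_j(a,b),
\end{equation}
where $r_j(a,b):=e_j-e_a+(p_j-p_a)\gamma(a,b)$. This quantity vanishes for tests of type~$a$. We also have $r_{\tZ}(1,1)=0$ and $r_{\tR}(d,d)=z$. In all other cases, $r_j(a,b)\ge\rho^d/2$, as we now check using Lemma~\ref{lem:gamma} and $e_j\ge0$.
\begin{itemize}
\item If $p_j>p_a$ and $a\ge2$, then $p_j-p_a\ge\rho$, so $r_j(a,b)\ge\frac34\rho^a-\frac18\rho^a$.
\item If $p_j>p_a$, $a=1$, and $j\neq\tZ$, then $p_j-p_1\ge11\rho$, so $r_j(1,b)\ge\frac{33}4\rho-2\rho$.
\item If $j=\tZ$, $a=1$, and $b\ge2$, then $r_j(1,b)=\rho(\gamma(1,b)-1)\ge\frac34\rho$.
\item If $p_j<p_a$ and $j\ne\tR$, then $e_j\ge\rho^{a-1}/8$, so $r_j(a,b)\ge\rho^{a-1}/8-O(\rho^a)$.
\item If $p_j<p_a$ and $j=\tR$, then $a=d$. For $b<d$, we get $r_j(d,b)=(p_d-p_{\tR})(\gamma(d,d)-\gamma(d,b))+z\ge\frac34\rho^d-\tau$.
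\end{itemize}
In the boundary states $(a,0)$ and $(0,b)$ with $a,b\ge1$, we have
\begin{align*}
c_j+p_jW(a-1,0)+q_jW(a,0)&=W(a,0)+e_j\ge W(a,0),\\
c_j+p_jW(0,b)+q_jW(0,b-1)&=W(0,b)+c_j-q_j\ge W(0,b),
\end{align*}
with equality for types $\tH$ and $\tL$, respectively.

We conclude that, in every position with state $(a,b)\ne(d,d)$, the optimal remaining cost in the ideal instance is $W(a,b)$. Indeed, the remaining tests of types $\tH$ and $\tL$ ensure that $f(x)=2$ with probability~$1$, so every strategy has to reach state $(0,0)$. By the inequalities above, this costs at least $W(a,b)$ in expectation. Equality is attained by using type~$a$ while $a,b\ge1$ and type $\tH$ or $\tL$ afterwards, and enough tests of these types remain.

Hence, in a position with $a,b\ge1$, the right-hand side of~\eqref{eq:regret} is the ideal cost of conducting $j$ and then continuing optimally. In $I(y,z)$, this cost differs by $O(\rho\tau)$, which is much smaller than $\rho^d/2$. This proves~(i) and~(ii).
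\end{proof}

\subsection{Counting Matchings}

Consider a strategy that starts with $\tR$ or with type~$d$ and afterwards uses type~$a$ in every state $(a,b)$ with $a,b\ge1$. A \emph{path} $\omega$ is a history of such a strategy that ends in state $(1,1)$. Let $\Pr[\omega]$ be the probability of its outcomes, and let $w(\omega)$ be the total weight of its tests, not counting those of type~$1$. At the end of $\omega$, let $\Delta_\omega$ be the optimal remaining cost when $\tZ$ is conducted next, minus the optimal remaining cost when a test of type~$1$ is conducted next. By Lemma~\ref{lem:structure}, $\Delta_\omega$ is affine, and for $j\in\{\tR,d\}$,
\begin{equation}\label{eq:Q}
Q_j(y,z)=(\text{an affine function})+\sum_{\omega\text{ starting with }j}\Pr[\omega]\cdot\min\{0,\Delta_\omega(y,z)\}.
\end{equation}

\begin{lemma}\label{lem:tie}
Every path $\omega$ satisfies $\Delta_\omega(y,z)=\eta^k\rho^2\big(w(\omega)-y+O(\rho)\big)$.
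\end{lemma}

\begin{proof}
Let $Y$ be the set of tests that remain after $\omega$. It contains $\tZ$, a test of type~$1$, and all tests of types $\tH$ and $\tL$. Let $U\subseteq Y$ consist of the remaining tests of types $2,\dots,d$, together with $\tR$ if it remains. Its total weight is $w(U)=w_{\mathrm{all}}-w(\omega)$. We write $Y-\tZ$ and $Y-1$ for $Y$ without $\tZ$ and without one test of type~$1$, respectively.

Suppose that the next test leaves the set $Y'$. If it succeeds, then by Lemma~\ref{lem:kofn} it is optimal to follow $\sfail$ until the first failure. This order starts with type~$\tL$, so the expected cost is $\Fail(Y')=1+O(\eta^{k+1}/\rho)$. If the next test fails, it is optimal to follow $\ssucc$ until the first success. Writing $\prec$ for this order on $Y'$, the expected cost is
\begin{equation}\label{eq:succ}
\Succ(Y')=\sum_{j\in Y'}c_j\prod_{i\prec j}q_i=\frac1\rho\Big(1-\prod_{j\in Y'}q_j\Big)+\sum_{j\in Y'}e_j\prod_{i\prec j}q_i .
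\end{equation}
We have
\[
\Delta_\omega=[c_{\tZ}-c_1]+[p_{\tZ}\Fail(Y-\tZ)-p_1\Fail(Y-1)]+[q_{\tZ}\Succ(Y-\tZ)-q_1\Succ(Y-1)].
\]
The first bracket is $1-\rho+\delta$, and the second is $\rho+O(\eta^{k+1})$.

We expand the third bracket using~\eqref{eq:succ}. The terms with the factor $1/\rho$ contribute $(q_{\tZ}-q_1)/\rho=-1$, because the two products over $Y$ cancel. By~\eqref{eq:order}, both sequences begin with the $k$ tests of type~$\tH$, followed by $U$. The former have $e_{\tH}=0$ and put a factor $\eta^k$ on all later terms. The tests in $U$ have $e_j=O(\rho^2)$ and contribute $(q_{\tZ}-q_1)\cdot\eta^k\cdot O(\rho^2)=O(\eta^k\rho^3)$. Next comes a test of type~$1$ in $Y-\tZ$, and $\tZ$ in $Y-1$. These two contribute
\begin{align*}
\eta^k\,(q_{\tZ}e_1-q_1e_{\tZ})\prod_{j\in U}q_j&=\eta^k\big(\rho-3\rho^2+O(\rho^3)\big)\big(1-\rho w(U)+O(\rho^2)\big)\\
&=\eta^k\big(\rho-\rho^2(w(U)+3)+O(\rho^3)\big).
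\end{align*}
The rest of the two sequences is identical and carries the factor $q_{\tZ}q_1$ in both, so it cancels. Altogether,
\[
\Delta_\omega=\delta+\eta^k\big(\rho-\rho^2(w(U)+3)+O(\rho^3)\big),
\]
and inserting the definition of $\delta$ proves the lemma.
\end{proof}

Let $\Pi:=p_{\tR}\prod_{a=2}^{d-1}p_a$.

\begin{lemma}\label{lem:paths}
The paths $\omega$ with $w(\omega)=T$ are in bijection with the perfect matchings of $G$. Each of them starts with $\tR$ and has probability $\Pi\cdot(1+O(\rho))$.
\end{lemma}

\begin{proof}
Since $T<w_d$, such a path contains no test of type~$d$. So it starts with a success of $\tR$. For each $a\in\{2,\dots,d-1\}$, it then has some number $n_a$ of failures and exactly one success of type~$a$, and it ends with failures of type~$1$. Paths of this form correspond exactly to the non-negative integer vectors $(n_a)$ with $\sum_an_a\le d-1$, and each has probability $\Pi\cdot(1+O(\rho))$. The condition $w(\omega)=T$ reads $\sum_an_aw_a=\sum_{i=1}^\nu d^i$. No carries occur in base $d$, so it says that the multiset of edges given by $(n_a)$ covers every vertex exactly once. Every perfect matching arises in this way, as it has at most $m\le d-1$ edges.
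\end{proof}

We can now recover the number of perfect matchings from either of the two tasks.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\Phi\le2^m$ be the number of perfect matchings of $G$. For a function $g$ of $y$, let $\nabla g:=g(T-\frac12)-2g(T)+g(T+\frac12)$, which vanishes if $g$ is affine. If $w(\omega)\ne T$, then $\Delta_\omega$ has constant sign by Lemma~\ref{lem:tie}, so $\min\{0,\Delta_\omega\}$ is affine. If $w(\omega)=T$, the same lemma gives $\nabla\min\{0,\Delta_\omega\}=\eta^k\rho^2(-\frac12+O(\rho))$. By~\eqref{eq:Q} and Lemma~\ref{lem:paths}, the function $Q_d$ is therefore affine, and for every $z$,
\begin{equation}\label{eq:count}
\nabla Q_{\tR}(\cdot,z)=-\tfrac12\,\eta^k\rho^2\,\Pi\cdot\big(\Phi+O(\rho)\big).
\end{equation}

By Lemma~\ref{lem:structure}, we have $\OPT(I(y,-\tau))=Q_{\tR}(y,-\tau)$. So three optimal values determine the integer $\Phi$ through~\eqref{eq:count}.

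Now suppose that we can compute an optimal first test. Clearly, $Q_{\tR}(y,z)=Q_{\tR}(y,0)+z$. Since $Q_d$ is affine, $Q_d(y,z)=Q_d(y,0)+\theta z$ for a constant $\theta$, and Lemma~\ref{lem:structure}(ii) implies $\theta=O(\rho)$. Let
\[
z^\star(y):=\frac{Q_d(y,0)-Q_{\tR}(y,0)}{1-\theta}.
\]
Again by Lemma~\ref{lem:structure}, we have $|z^\star(y)|<\tau$, and the optimal first test is $\tR$ for $z<z^\star(y)$ and has type~$d$ for $z>z^\star(y)$. For each of the three values of $y$, a binary search with polynomially many queries thus finds $z^\star(y)$ up to an error of $\eta^k\rho^3\Pi$. By~\eqref{eq:count}, $\nabla z^\star=\frac12\eta^k\rho^2\Pi\cdot(\Phi+O(\rho))$, so these approximations determine $\Phi$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The optimal strategy for SSC can be approximated arbitrarily well in polynomial time, but it cannot be executed in polynomial time unless $\mathrm{P}=\mathrm{P}^{\#\mathrm{P}}$. Our reduction relies on exponentially small differences in cost, so it does not exclude a \emph{fully} polynomial-time approximation scheme. We do not know whether one exists. The reduction also needs different costs, and the exact complexity of the unit-cost case remains open.

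For non-adaptive strategies, the ratio $2$ is best possible against the adaptive optimum. Our results do not show whether the deterministic two-way round robin of~\cite{PS24} attains it. They also leave open the question of Nielsen et al.~\cite{NRS25} whether the best non-adaptive strategy admits a PTAS for arbitrary costs, since the exchange in Lemma~\ref{lem:dom} uses adaptivity.

\end{document}
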